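\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{question}[Theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Power sums in an arbitrary arithmetic progression]
{Prime ideals and regular sequences of power sums in an arbitrary arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

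\begin{abstract}
Let $p_j=x_1^j+\cdots+x_n^j$, and let $I=(p_a,p_{a+d},\ldots,p_{a+(m-1)d})\subseteq\C[x_1,\ldots,x_n]$, where $m\leq n-2$. Kumar proved that $I$ is prime if $d$ divides $a$. For $a=d$ he found the degrees $c$ for which $p_c$ extends the generators of $I$ to a regular sequence. We solve both problems for all $a$, $d$ and $c$. The answers involve vanishing sums of roots of unity and three explicit families of numerical semigroups. In particular, at most $n-2$ consecutive power sums of degrees greater than one form a regular sequence with every other power sum. For most progressions we also show that exactly one minimal prime of $I$ is not generated by linear forms. The proofs use vector fields on the zero set, L\"uroth's theorem and the Hodge index theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\C[x_1,\ldots,x_n]$, and write $p_j=x_1^j+\cdots+x_n^j$ for $j\geq1$. We fix positive integers $a,d,m$ with $2\leq m\leq n-2$ and consider the ideal
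\[
I=(p_a,p_{a+d},\ldots,p_{a+(m-1)d}).
\]
We answer two questions. When is $I$ prime? For which $c$ do the generators of $I$, followed by $p_c$, form a regular sequence?

The study of regular sequences of power sums began with Conca, Krattenthaler and Watanabe \cite{CKW}, who showed that $n$ consecutive power sums form one. Chen \cite{Chen} treated $n$ power sums in a general arithmetic progression. Kumar and Martino \cite[Theorem~4.3]{KM} proved that $I$ is prime for $d=1$. So in that case $p_c$ can be added whenever $p_c\notin I$, but their theorem does not decide when this holds. Conca, Singh and Soundararajan \cite{CSS} settled both questions for $n\geq2m+1$, even for arbitrary degrees: the ideal is prime, and every new power sum can be added.

In the remaining range $m+2\leq n\leq2m$, the closest result is due to Kumar \cite[Theorem~A]{K}. He proved that $S/I$ is a normal domain if $d$ divides $a$, and he answered the second question for $a=d$. In four variables he also answered the first question when $a$ divides $d$, and the second one when $d/a\in\{1,2,3,4\}$ \cite[Theorems~B and~D]{K}. We remove all these conditions on $a$ and $d$, in every number of variables.

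\subsection*{Main results}
Put
\[
k=n-m,\qquad g=\gcd(a,d),\qquad a=ga',\qquad d=gd'.
\]
If $d'>1$, let $\ell$ be the least prime divisor of $d'$, and put $\rho=\lfloor n/\ell\rfloor$. If $d'=1$, put $\rho=0$. Three types of progressions are exceptional, and each comes with a numerical semigroup $\Gamma$.
\begin{center}
\smallskip
\begin{tabular}{@{}lll@{}}
\hline
Type & Condition & Generators of $\Gamma$\\
\hline
I & $a=d$ & $m+1,\ldots,n$\\
II & $d'\geq3$, \ $a'<d'$, \ $n=kd'-a'$ & $d'$ and $n$\\
III & $d'\geq3$, \ $a'=1$, \ $n=(k-1)d'$ & $d'$ and $n-1$\\
\hline
\end{tabular}
\smallskip
\end{center}

\begin{mainthm}\label{thm:A}
\begin{enumerate}[\rm(a)]
\item The ring $S/I$ has dimension $\max\{k,\rho\}$. It is a normal domain if and only if $\rho\leq k-2$, or $n\geq2m+1$, or $(n,a)=(4,1)$ and $d$ is odd.
\item The ideal $I$ is prime if and only if none of the following holds:
\begin{enumerate}[\rm(1)]
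\item $\rho\geq k$;
\item the progression has type {\rm II} or {\rm III};
\item $n=4$, and $I=(p_a,p_{4a})$ with $a$ even.
\end{enumerate}
\end{enumerate}
\end{mainthm}

Part (a) is an application of the Jacobian criterion. The main work in part (b) lies in the case $\rho=k-1$, where the ring is usually not normal. For example, $(p_1,p_6,p_{11})$ is not prime in five variables, while $(p_2,p_7,p_{12})$ is prime. Neither quotient is normal.

The second result answers the second question. We write $\nu_q$ for the $q$-adic valuation.

\begin{mainthm}\label{thm:B}
Let $c$ be a positive integer different from $a,a+d,\ldots,a+(m-1)d$. Then
\[
p_a,\ p_{a+d},\ \ldots,\ p_{a+(m-1)d},\ p_c
\]
is a regular sequence if and only if none of the following holds:
\begin{enumerate}[\rm(1)]
\item $\rho>k$;
\item there is a prime divisor $q$ of $d'$ with $kq\leq n$ such that either $\nu_q(c)=\nu_q(g)$, or $\nu_q(c)>\nu_q(g)$ and $q$ is a sum of prime divisors of $g/\gcd(g,c)$, with repetitions allowed;
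\item the progression has type {\rm I}, {\rm II} or {\rm III}, $g$ divides $c$, and $c/g\notin\Gamma$.
\end{enumerate}
\end{mainthm}

Type I is \cite[Theorem~A(b)]{K}. For the other progressions of \cite[Theorem~A(a)]{K} there is no exception: if $s\geq2$, then $p_{sd},\ldots,p_{(s+m-1)d},p_c$ is regular for every new degree $c$. In particular, the condition $p_c\notin I$ of Kumar and Martino is automatic for $a\geq2$. As an example of type II, the sequence $p_3,p_7,p_{11},p_c$ in five variables is regular if and only if $c$ is even and different from $2$ and $6$.

The third result describes the minimal primes. It does not require $I$ to be a complete intersection.

\begin{mainthm}\label{thm:C}
Suppose that the progression does not have type {\rm III}. If $a<d$, suppose that $kd'-a'$ does not divide $n$. If $a$ divides $d$, suppose that $d>12a$, or that $d>2a$ and $n>20$. Then exactly one minimal prime of $I$ is not generated by linear forms, and it has height $m$.
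\end{mainthm}

The other minimal primes are described in Section~\ref{sec:prelim}. Any two degrees form an arithmetic progression. So the smallest case $(m,n)=(2,4)$ of Theorems~\ref{thm:A} and~\ref{thm:B} answers the final question of \cite{K} and completes the proof of the conjecture in \cite[Remark~3.3(4)]{CSS}.

\begin{maincor}\label{cor:D}
Let $n=4$, and let $a<b<c$ be positive integers.
\begin{enumerate}[\rm(a)]
\item The ideal $(p_a,p_b)$ is prime if and only if $\nu_2(a)\ne\nu_2(b)$ and $(a,b)$ is not an integer multiple of $(2,5)$ or $(2,8)$.
\item The sequence $p_a,p_b,p_c$ is regular if and only if $\nu_2(a),\nu_2(b),\nu_2(c)$ are not all equal and $(a,b,c)$ is not a multiple of $(1,2,5)$.
\end{enumerate}
\end{maincor}

Our proofs attach to a point $x$ the differential form $y^{-a/d}\sum_i x_i^a\,\dd y/(y-x_i^d)$. For general $x$, its residues at the points $x_i^d$ are roots of unity. Forms with prescribed residues are studied by Gendron and Tahar \cite{GT} and by Chen, Gendron, Prado and Tahar \cite{CGPT}; we do not need their results. We deform our forms by explicit vector fields, modelled on the classical variations of Loewner and Schiffer. If an extra power sum vanishes on a nonlinear component of $V(I)$, these vector fields and L\"uroth's theorem show that the form is a pull-back under a Laurent polynomial. This leads to Theorem~\ref{thm:B}. For the other two theorems, the vector fields separate the components after a blow-up. Components on which a suitable small power sum does not vanish then give disjoint curves of positive self-intersection on a surface. By the Hodge index theorem there is at most one such curve.

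\section{Preliminaries}\label{sec:prelim}

We first state the results that we quote. Then we divide the zero set into a union of linear spaces and a smooth part, and we prove Theorem~\ref{thm:A}(a).

\subsection*{Known results}

\begin{Theorem}[{\cite[Theorems~2.3 and~3.1]{CSS}}]\label{thm:css}
If $n\geq2m+1$, then $m$ distinct power sums define a normal domain, and $m+1$ distinct power sums form a regular sequence. If $n=4$ and $b$ is even, then $S/(p_1,p_b)$ is a normal domain.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems~A(b) and~B(a)]{K}}]\label{thm:kumar}
Let $m\leq n-2$ and $c\notin\{d,\ldots,md\}$. Then $p_d,\ldots,p_{md},p_c$ is regular if and only if $d\nmid c$ or $c/d$ lies in the semigroup generated by $m+1,\ldots,n$. For $n=4$, the ideal $(p_a,p_{4a})$ is prime if and only if $a$ is odd.
\end{Theorem}

\begin{Theorem}[{\cite[Theorems~5.2 and~4.8]{LL}}]\label{thm:ll}
\begin{enumerate}[\rm(a)]
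\item A vanishing sum of $N$th roots of unity with $t$ terms exists if and only if $t$ is a sum of prime divisors of $N$.
\item Let $\ell$ be the least prime divisor of $N>1$. A nonempty vanishing sum with fewer than $2\ell$ terms is a rotation of the sum of all $q$th roots of unity, for a prime $q\mid N$.
\end{enumerate}
\end{Theorem}

In (b) the sum is minimal by (a). By \cite[Theorem~4.8]{LL}, a minimal sum of any other form has at least $\ell(\ell_2-1)+\ell_3-\ell_2>2\ell$ terms, where $\ell<\ell_2<\ell_3$ are the least prime divisors of $N$.

\begin{remark}\label{rem:waring}
Let $e_1,\ldots,e_n$ be the elementary symmetric polynomials. In the Girard--Waring formula for $p_c$, every monomial $\prod e_j^{u_j}$ with $\sum ju_j=c$ has a nonzero coefficient. For $J\subseteq\{1,\ldots,n\}$, let $V_J\subseteq\C^n$ be defined by $e_j=0$ for $j\notin J$. The map $(e_j)_{j\in J}\colon V_J\to\C^J$ is finite and surjective. So $\dim V_J=|J|$, and $p_c$ vanishes on a given subvariety of $V_J$ of this dimension if and only if $c$ is not in the semigroup generated by $J$.
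\end{remark}

\subsection*{The zero set}
From now on we let $m$ vary. We write $I_m$ for $I$, and we always put $k=n-m$ and $b=a+(m-1)d$. Let $y$ be a new variable, and set
\[
y_i=x_i^d,\qquad P=\prod_{i=1}^n(y-y_i),\qquad
R=\sum_{i=1}^n\frac{x_i^a}{y-y_i}=\sum_{j\geq0}\frac{p_{a+jd}}{y^{j+1}},\qquad w=PR.
\]
We write $P_x,R_x,w_x$ when the point $x$ has to be shown. Then $w$ is a polynomial in $y$, and
\begin{equation}\label{eq:w}
w(y_i)=x_i^aP'(y_i).
\end{equation}
On $V(I_m)$ we have $\deg w\leq k-1$, and the coefficient of $y^{k-1}$ is $p_{a+md}$. Put
\[
Z=\{x\in\C^n:R_x=0\},\qquad U_m=V(I_m)\setminus Z.
\]

A \emph{block} of a point $x$ is a nonempty set of the form $\{i:y_i=\eta\}$ with $\eta\ne0$. So $x\in Z$ if and only if $\sum_{i\in T}x_i^a=0$ for every block $T$. Within a block the quotients $x_i^a/x_j^a$ are $d'$th roots of unity, and all of these can occur. Hence $Z=\{0\}$ if $d'=1$. Otherwise the least size of a block of a point of $Z$ is $\ell$, by Theorem~\ref{thm:ll}(a). If we scale the blocks of $x\in Z$ independently, we get a linear space $L(x)\subseteq Z$, whose dimension is the number of blocks. There are finitely many such spaces, their union is $Z$, and $\dim Z=\rho$.

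\begin{lemma}\label{lem:smooth}
Let $1\leq m\leq n-1$.
\begin{enumerate}[\rm(a)]
\item Every point of $U_m$ has at least $m+1$ blocks, and the Jacobian matrix of the generators of $I_m$ has rank $m$ there. So $U_m$ is empty or smooth of pure dimension $k$.
\item Let $W$ be an irreducible component of $\overline{U_m}$. In the function field $\C(W)$ the $y_i$ are distinct and nonzero. The polynomial $w\in\C(W)[y]$ has degree $k-1$ and is prime to $yP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $R_x\ne0$ vanishes to order at least $m+1$ at infinity. So it has at least $m+1$ poles, which are simple and nonzero. For $m$ variables from different blocks, the Jacobian minor is a nonzero multiple of a Vandermonde determinant. The other $k$ variables are then local coordinates on $U_m$.

(b) Suppose that $y_i=0$, or that $y_i=y_j$ with $i\ne j$, on $W$. We can choose the $m$ variables in (a) so that they do not occur in this relation. It is then a relation between local coordinates, which is impossible. By \eqref{eq:w}, $w$ is prime to $P$. Its degree is $k-1$ because $\dim U_{m+1}<k$. Finally, $w(0)=-P(0)\sum_i x_i^{a-d}$. This is nonzero if $a=d$. If $a\ne d$, the functions $\sum_i x_i^{a+jd}$ with $-1\leq j<m$ have a Jacobian matrix of rank $m+1$ at a general point of $W$. So they do not all vanish on $W$, and again $w(0)\ne0$.
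\end{proof}

Every component of $V(I_m)$ has dimension at least $k$. So \emph{the components of $V(I_m)$ are the components of $\overline{U_m}$ and the maximal spaces $L(x)$ of dimension at least $k$}. If $\rho\geq k\geq2$, there are several spaces $L(x)$ of dimension $\rho$, and $I_m$ is not prime.

\begin{proof}[Proof of Theorem~\ref{thm:A}{\rm(a)}]
The dimension formula follows from this description. If $\rho\leq k-2$, then $S/I$ is a graded complete intersection whose singular locus has codimension at least two. So it is a normal domain by Serre's criterion. The other two sufficient conditions are in Theorem~\ref{thm:css}.

Conversely, let $S/I$ be a normal domain with $\rho\geq k-1$ and $n\leq2m$. Then $\rho=k-1$ and $2k\leq n$, so $\ell\geq3$. Take $x\in Z$ with $k-1$ blocks of size $\ell$. On $L(x)$, the columns of the Jacobian matrix that belong to one block are proportional. The columns of the zero coordinates are equal, and they vanish if $a\geq2$. Since $L(x)$ has codimension one in $V(I)$, the rank at its general point is $m\geq k$. This forces $a=1$, $m=k$ and $n>(k-1)\ell$. Thus $2k>3(k-1)$, so $n=4$, and $d$ is odd.
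\end{proof}

\section{Adding one more power sum}

In this section we prove Theorem~\ref{thm:B}. Let $2\leq m\leq n-2$, and let $c$ be different from the degrees of the generators of $I_m$. We must find the components of $V(I_m)$ on which $p_c$ vanishes.

\subsection*{Components that do not lie in \texorpdfstring{$Z$}{Z}}
Let $W$ be a component of $\overline{U_m}$, let $K=\C(W)$, and let $X$ be a variable. For $j\geq1$ put
\[
R_j(y)=\sum_i\frac{x_i^j}{y-y_i},\qquad
\Phi_j=X^{d-j}R_j(X^d)=\sum_if_j(X/x_i),\qquad\text{where }f_j(u)=\frac{u^{d-j}}{u^d-1}.
\]
The poles of the form $\Phi_j\,\dd X/X$ in $\Kb^*$ are the $nd$ points $\zeta x_i$ with $\zeta^d=1$. They are simple, and the residue at $\zeta x_i$ is $\zeta^{-j}/d$. The zeros of $\Phi_a$ in $\Kb^*$ are the $(k-1)d$ roots of $w(X^d)$, counted with multiplicity.

\begin{Prop}\label{prop:luroth}
Suppose that $p_c$ vanishes on $W$. Then there are polynomials $G,H,\Psi$ over $\Kb$ and an integer $s\ne0$, with $G(0)\ne0$ and $\deg G\geq1$, such that $\varphi=X^sG(X^d)$ satisfies
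\begin{equation}\label{eq:pullback}
\Phi_a\frac{\dd X}{X}=\frac{\dd\varphi}{H(\varphi)},\qquad \Phi_c=\Psi(\varphi)\,\Phi_a.
\end{equation}
The polynomial $H$ is not constant, and its roots are simple.
\end{Prop}

\begin{proof}
\emph{Step 1. Derivations of $K$.}
Recall that $\sum_iy_i^r/P'(y_i)=0$ for $0\leq r\leq n-2$. By \eqref{eq:w}, for $0\leq r\leq k-1$ the vector $(x_iy_i^r/w(y_i))_i$ therefore lies in the kernel of the Jacobian matrix of $I_m$. By Lemma~\ref{lem:smooth}, it defines a $\C$-derivation of $K$. Let $j\in\{a,c\}$. Applying these derivations to $p_j=0$, we get $\sum_ix_i^jy_i^r/w(y_i)=0$ for $0\leq r\leq k-1$. Hence
\[
\sum_i\frac{x_i^j}{w(y_i)}\cdot\frac{w(y)-w(y_i)}{y-y_i}=0,
\]
that is,
\begin{equation}\label{eq:divide}
\sum_i\frac{x_i^j}{w(y_i)(y-y_i)}=\frac{R_j(y)}{w(y)}.
\end{equation}
So $Q=PR_c/w$ is a nonzero polynomial. Since $p_c=0$, we have $\deg(PR_c)\leq n-2$ and $\deg Q\leq m-1$. Therefore
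\[
\psi=\Phi_c/\Phi_a=X^{a-c}Q(X^d)
\]
is a Laurent polynomial. It is not constant, by our assumption on $c$.

\emph{Step 2. The derivatives of $\psi$.}
Let $D$ be the derivation with $Dx_i=x_i/w(y_i)$, extended to $K(X)$ by $DX=0$. Put
\[
\theta=X\frac{\partial}{\partial X},\qquad \sigma=\frac1{w(X^d)},\qquad
\nabla=D+\sigma\theta,\qquad \delta=\Phi_a^{-1}\theta=X^{a-d}P(X^d)\,\sigma\theta.
\]
We have $Df_j(X/x_i)=-\theta f_j(X/x_i)/w(y_i)$. So \eqref{eq:divide} gives $D\Phi_j=-\theta(\sigma\Phi_j)$, or
\[
\nabla\Phi_j=-\theta(\sigma)\,\Phi_j\qquad(j=a,c).
\]
It follows that $\nabla\psi=0$. Since $[\nabla,\theta]=-\theta(\sigma)\theta$, it also follows that $[\nabla,\delta]=0$.

If $f$ is a Laurent polynomial with $\nabla f=0$, then $\delta f=-X^{a-d}P(X^d)Df$ is a Laurent polynomial with $\nabla\delta f=0$. By induction, $\delta^r\psi$ is a Laurent polynomial for every $r\geq0$.

\emph{Step 3. L\"uroth's theorem.}
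The functions $\delta^r\psi$ generate a subfield $\Kb(\varphi)$ of $\Kb(X)$, and this field is stable under $\delta$. Choose the generator $\varphi$ so that $\psi$, as a function of $\varphi$, has a pole at infinity. Then every pole of $\varphi$ is a pole of $\psi$, and $\varphi$ is a Laurent polynomial.

We show that $\delta\varphi$ is a Laurent polynomial too. We only have to consider a root $\tau$ of $w(X^d)$. Let $u$ be the formal primitive of $\Phi_a\,\dd X/X$ that vanishes at $\tau$. Then $u=z^e$ for a formal local parameter $z$, and $\delta=\dd/\dd u$. A term $z^j$ of $\psi$ with $e\nmid j$ would produce a pole of some $\delta^r\psi$. So $\psi\in\Kb[[u]]$, and $\varphi\in\Kb((u))$. Since $\varphi$ is regular at $\tau$, it lies in $\Kb[[u]]$, and so does $\delta\varphi$.

Such a root $\tau\in\Kb^*$ exists because $k\geq2$, and $\theta\varphi=\Phi_a\,\delta\varphi$ vanishes there. So $\varphi$ has at least two nonconstant terms, and $\varphi$ maps $\Kb^*$ onto $\Kb$. Consequently every Laurent polynomial in $\Kb(\varphi)$ is a polynomial in $\varphi$. We write $\delta\varphi=H(\varphi)$ and $\psi=\Psi(\varphi)$, and this gives \eqref{eq:pullback}. The form $\Phi_a\,\dd X/X$ has poles in $\Kb^*$, and they are simple. This proves the statement on $H$.

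Finally, subtract from $\varphi$ its constant term. For $\zeta^d=1$, the substitution $X\mapsto\zeta X$ multiplies each $\delta^r\psi$ by a constant. So $\varphi(\zeta X)$ also generates $\Kb(\varphi)$, and it is a polynomial of degree one in $\varphi$. It has no constant term, so it is a multiple of $\varphi$. Thus the exponents in $\varphi$ are congruent modulo $d$, and $\varphi$ has the stated form.
\end{proof}

\begin{Prop}\label{prop:special}
Suppose that $p_c$ vanishes on a component $W$ of $\overline{U_m}$. Then $a\leq d$. If $a<d$, then $g$ divides $c$, and one of the following holds:
\begin{enumerate}[\rm(a)]
\item the progression has type {\rm II} or {\rm III}, and $c/g\notin\Gamma$;
\item $n/(kd'-a')$ is an integer greater than one, and $d\nmid c$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use Proposition~\ref{prop:luroth}, and we put $h=\deg H$ and $\gamma=\deg G$.

\emph{Step 1. The exponent $s$.}
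The order of $\Phi_a=\theta\varphi/H(\varphi)$ at $X=0$ is $d-a$, by Lemma~\ref{lem:smooth}(b). Hence
\begin{equation}\label{eq:orderzero}
d-a=\begin{cases}
s&\text{if $s>0$ and $H(0)\ne0$,}\\
0&\text{if $s>0$ and $H(0)=0$,}\\
|s|(h-1)&\text{if $s<0$.}
\end{cases}
\end{equation}
In particular, $a\leq d$. Assume from now on that $a<d$.

For $\zeta^d=1$, the substitution $X\mapsto\zeta X$ in \eqref{eq:pullback} gives $H(\zeta^sz)=\zeta^{s+a}H(z)$. So $js\equiv s+a\pmod d$ for every monomial $z^j$ of $H$. This excludes $j=1$. Since $H$ has simple roots, $H(0)\ne0$. Therefore $s\equiv-a\pmod d$, and $H$ is a polynomial in $z^{d'}$.

If $s>0$, then $s=d-a$. If $s<0$, then $|s|\geq a$ and $h\geq d'$, so \eqref{eq:orderzero} gives $d\geq ad'$. This forces $a=g$, $s=-a$ and $h=d'$. In both cases $\varphi$ is a Laurent polynomial in $X^g$. So is $\Psi(\varphi)=X^{a-c}Q(X^d)$, and hence $g\mid c$.

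The map $(x_i)\mapsto(x_i^g)$ sends $W$ onto a component of the set $\overline{U_m}$ for the pair $(a',d')$, and $p_{c/g}$ vanishes there. So we may now assume that $g=1$.

\emph{Step 2. The degree of $\varphi$.}
As a map $\PP^1\to\PP^1$, the function $\varphi$ has degree $N=s+\gamma d$ if $s>0$, and $N=\gamma d$ if $s=-1$. The function $\theta\varphi$ has $\gamma d\leq N$ zeros in $\Kb^*$, counted with multiplicity.

Let $\xi$ be a root of $H$. Since $\xi\ne0$, the fibre $\varphi^{-1}(\xi)$ lies in $\Kb^*$. At a point of this fibre with ramification index $e$, the residue of $\Phi_a\,\dd X/X$ is $e/H'(\xi)$. The quotient of two residues is a root of unity, so $e$ is constant on the fibre. Suppose that $e\geq2$. Then this fibre contains at least $N/2$ zeros of $\theta\varphi$. So does the fibre over the root $\zeta^s\xi\ne\xi$, where $\zeta$ is a primitive $d$th root of unity. The roots of $w(X^d)$ are further zeros of $\theta\varphi$, and we have a contradiction.

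So $e=1$, and by \eqref{eq:pullback} the functions $\theta\varphi$ and $\Phi_a$ have the same zeros in $\Kb^*$, with the same multiplicities. Therefore $\gamma=k-1$, and
\[
N=kd-a\quad\text{if }s>0,\qquad N=(k-1)d\quad\text{if }s=-1.
\]
The points $x_1,\ldots,x_n$ are exactly the poles with residue $1/d$. So they form a union of unramified fibres of $\varphi$, and $N$ divides $n$. Counting all poles gives $nd=hN$. Thus $n=N$ if $s=-1$.

\emph{Step 3. The two cases.}
Suppose that $n=N$. Then $\prod_i(X-x_i)$ is a constant multiple of $X^{d-a}G(X^d)-\xi$ or of $G(X^d)-\xi X$. So $W\subseteq V_J$, where, respectively,
\begin{equation}\label{eq:J}
J=\{d,2d,\ldots,(k-1)d,\ n\}\qquad\text{or}\qquad J=\{d,2d,\ldots,(k-1)d,\ n-1\}.
\end{equation}
If $d=2$, then $n\leq2k-1$, that is, $n\geq2m+1$, and this contradicts Theorem~\ref{thm:css}. So the progression has type II or III. Since $|J|=k$ and $J$ generates $\Gamma$, Remark~\ref{rem:waring} gives (a).

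Suppose that $n>N$. Then $s>0$, and $\Phi_c=\Psi(\varphi)\Phi_a$ vanishes at $0$. It also vanishes at infinity. The residue theorem for $\Phi_c\,\dd X/X$ gives $\sum_{\zeta^d=1}\zeta^{-c}=0$. So $d\nmid c$, and (b) holds.
\end{proof}

\subsection*{Linear components}

\begin{lemma}\label{lem:linear}
Let $q$ be a prime and $\varepsilon$ a primitive $q$th root of unity. There are numbers $\zeta_0,\ldots,\zeta_{q-1}$ with $\zeta_i^g=\varepsilon^i$ and $\sum_i\zeta_i^c=0$ if and only if either $\nu_q(c)=\nu_q(g)$, or $\nu_q(c)>\nu_q(g)$ and $q$ is a sum of prime divisors of $g/\gcd(g,c)$.
\end{lemma}

\begin{proof}
Put $g_1=g/\gcd(g,c)$ and $c_1=c/\gcd(g,c)$. The possible values of $\eta_i=\zeta_i^c$ are all solutions of $\eta_i^{g_1}=\varepsilon^{ic_1}$. If $q\nmid c_1g_1$, we can take the $\eta_i$ to be the $q$th roots of unity in a suitable order. If $q\mid c_1$, the $\eta_i$ are arbitrary $g_1$th roots of unity, and Theorem~\ref{thm:ll}(a) applies. Let $q\mid g_1$, and let $\omega$ be a primitive root of unity of order $qg_1$. Then $1,\omega,\ldots,\omega^{q-1}$ is a basis of $\mathbb Q(\omega)$ over $\mathbb Q(\omega^q)$. The $\eta_i$ are nonzero multiples of distinct elements of this basis, so their sum is not zero.
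\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $a=d$ this is Theorem~\ref{thm:kumar}. Let $a\ne d$. The sequence is regular if and only if $\dim V(I,p_c)=k-1$.

If (1) holds, the generators of $I$ are already not a regular sequence. If (2) holds, take $k$ disjoint groups of $q$ coordinates, each an arbitrary multiple of the vector $(\zeta_i)$ of Lemma~\ref{lem:linear}, and let the other coordinates be zero. Since $\zeta_i^{a+jd}=\varepsilon^{ia'}$ and $q\nmid a'$, this is a linear space of dimension $k$ in $V(I,p_c)$.

Suppose that (3) holds. The map $(x_i)\mapsto(x_i^g)$ is finite and surjective, so we may assume that $g=1$. The least element of $\Gamma$ congruent to $a$ modulo $d$ is $(d-1)n$ for type II and $(d-1)(n-1)$ for type III. Both are equal to $a+md$. So none of our $m+1$ degrees lies in $\Gamma$. Hence $V(I,p_c)$ contains the set $V_J$ of \eqref{eq:J}, which has dimension $k$.

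Conversely, suppose that the sequence is not regular and that $\rho\leq k$. Then $p_c$ vanishes on a component $W$ of $V(I)$, and $\dim W=k$. If $d'>1$, we have $n<(k+1)\ell$.

Let $W=L(x)\subseteq Z$. Then $x$ has $k$ blocks, and each has fewer than $2\ell$ elements. Take a smallest block, and divide its coordinates by one of them to get numbers $\zeta_i$. By Theorem~\ref{thm:ll}(b), the $\zeta_i^a$ are the $q$th roots of unity for a prime $q\mid d'$, and $kq\leq n$. The $\zeta_i^g$ are $d'$th roots of unity and $\gcd(a',d')=1$, so they too are the $q$th roots of unity. Since $p_c$ vanishes on $L(x)$, we have $\sum\zeta_i^c=0$. Lemma~\ref{lem:linear} gives (2).

Let $W\not\subseteq Z$, and apply Proposition~\ref{prop:special}. Its case (a) gives (3). In case (b) we have
\[
kd'\leq2(k-1)d'<2(kd'-a')\leq n<(k+1)\ell.
\]
So $d'<2\ell$, and $q=d'$ is a prime with $kq\leq n$. Since $g\mid c$ and $gq\nmid c$, we have $\nu_q(c)=\nu_q(g)$. Thus (2) holds.
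\end{proof}

\section{The components near the linear spaces}\label{sec:boundary}

Two components of $\overline{U_m}$ can meet only in $Z$. We now study them near $Z$, and we obtain a numerical criterion for irreducibility. In this section $\gcd(a,d)=1$, $d\geq2$ and $1\leq m\leq n-2$. We put $\alpha=a/d$; this is not an integer.

\subsection*{Limits of the differential form}

\begin{remark}\label{rem:finite}
Put $\Omega_x=y^{-\alpha}R_x(y)\,\dd y$. On a closed disc that does not contain $0$, choose any branch of $y^{-\alpha}$. The sum of the residues of $\Omega_x$ in the disc is a sum of at most $n$ numbers $x_i^ay_i^{-\alpha}$, and these are $d$th roots of unity. So it lies in a fixed finite set. Hence, if a sequence of such sums, divided by numbers that tend to zero, has a finite limit, then the limit is zero.
\end{remark}

\begin{lemma}\label{lem:exact}
Let $A,B\in\C[y]$ be nonzero, and let $B$ have $r$ distinct nonzero roots. Suppose that $y^{-\alpha}(A/B)\,\dd y$ has residue zero at each of them. Then $\deg A\geq r$. If $\deg A=r$ and these $r$ roots are multiple, then $A$ is prime to $B$.
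\end{lemma}

\begin{proof}
Put $\mathcal Lf=yf'+(1-\alpha)f$, so that $(y^{1-\alpha}f)'=y^{-\alpha}\mathcal Lf$. By subtracting from $A/B$ multiples of the functions $\mathcal L((y-\eta)^{-j})$, we can remove all multiple poles at points $\eta\ne0$. No simple pole remains, because the residues vanish. The rest is a Laurent polynomial, and $\mathcal L$ is bijective on Laurent polynomials. So $A/B=\mathcal Lf$ for a rational function $f$.

The operator $\mathcal L$ preserves the orders at $0$ and at infinity, and it raises the order of every other pole by one. Therefore $fB$ is a polynomial of degree $\deg A$ that vanishes at the $r$ nonzero roots of $B$. So $\deg A\geq r$. If equality holds, these are all the roots of $fB$, and they are simple. Then $A(0)\ne0$. At a nonzero root of $B$ of multiplicity $t\geq2$, the function $f$ has a pole of order $t-1$. So $A/B$ has a pole of order $t$, and $A$ does not vanish there.
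\end{proof}

\begin{lemma}\label{lem:limit}
Let $x\in Z$ have $r$ blocks. Suppose that points $x'\notin Z$ tend to $x$, and that suitable multiples of $w_{x'}$ tend to a polynomial $\bar w\ne0$. Then $\deg\bar w\geq r$. If $\deg\bar w=r$, then $\bar w(x_i^d)\ne0$ for all $i$.
\end{lemma}

\begin{proof}
We have $w_{x'}/\lambda\to\bar w$ with $\lambda\to0$, because $w_x=0$. By Remark~\ref{rem:finite}, the form $y^{-\alpha}(\bar w/P_x)\,\dd y$ has residue zero at every nonzero root of $P_x$. Every block has at least two elements. Now apply Lemma~\ref{lem:exact}.
\end{proof}

\subsection*{Orders of vanishing}
Let $\Sigma\subseteq\PP Z$ be the set of points with at most $k-2$ blocks. It is closed of dimension at most $k-3$, and it is empty if $k=2$. Fix a general linear subspace $\Lambda\subseteq\PP^{n-1}$ of codimension $k-2$; it does not meet $\Sigma$. For a component $W$ of $\overline{U_m}$, let $C_W$ be the normalization of the irreducible curve $\PP W\cap\Lambda$. A form of degree $j$ that is not zero on $C_W$ has $j\deg W$ zeros there.

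We call the points of $C_W$ over $\PP Z$ \emph{boundary points}. At such a point choose a local parameter $s$ and a holomorphic lift $x(s)\in\C^n\setminus\{0\}$. Write $w_{x(s)}=s^e\bar w_s$ with $\bar w_0\ne0$. The point $x(0)$ has at least $k-1$ blocks, and $\deg\bar w_0\leq k-1$. By Lemma~\ref{lem:limit}, both numbers equal $k-1$. Hence
\[
e=\ord p_{a+md},\qquad \bar w_0(y_i(0))\ne0\quad\text{for all }i.
\]
Let $E(W)$ be the sum of the numbers $e$ over all boundary points.

Let $t$ be the largest size of a block of $x(0)$, and let $t_0$ be the number of its zero coordinates. Each of the $k-1$ blocks has at least two elements, so
\begin{equation}\label{eq:sizes}
t\leq m+2,\qquad t_0\leq m.
\end{equation}
If $t_0=m$, then $k=2$, the integer $d$ is even, and the two nonzero coordinates of $x(0)$ are opposite.

\begin{lemma}\label{lem:order}
Let $j\geq1$, and suppose that $\sum_{i\in T}x_i(0)^j=0$ for every block $T$. This holds if $\gcd(j,d)=1$. Then
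\[
\ord p_j\geq\min\Bigl\{\frac e{t-1},\ \frac{je}{a+(t_0-1)d}\Bigr\},
\]
where the second entry is omitted if $t_0=0$.
\end{lemma}

\begin{proof}
For $\gcd(j,d)=1$, the hypothesis follows from the case $j=a$ by Galois conjugation of $d$th roots of unity.

Let $T$ be a block, fix $i_0\in T$, and put $\mu=\min_{i\in T}\ord(y_i-y_{i_0})$. Write $y_i=y_{i_0}+s^\mu u_i(s)$ for $i\in T$. The numbers $u_i(0)$ take $r\geq2$ distinct values. Under the substitution $y=y_{i_0}+s^\mu u$ we get
\[
s^{(|T|-1)\mu-e}\,\Omega_{x(s)}\longrightarrow\frac{\kappa\,\dd u}{\prod_{i\in T}(u-u_i(0))}\qquad(s\to0),
\]
with $\kappa\ne0$. Suppose that $(|T|-1)\mu<e$. By Remark~\ref{rem:finite}, the limit has no residues. So it has a rational primitive with a zero of order $|T|-1$ at infinity and with only $|T|-r$ poles, which is impossible. Hence $\mu\geq e/(t-1)$. Each quotient $x_i/x_{i_0}$ with $i\in T$ is constant modulo $s^\mu$. So $\sum_{i\in T}x_i^j$ has order at least $e/(t-1)$.

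Now let $T_0=\{i:x_i(0)=0\}$ be nonempty, put $\mu=\min_{i\in T_0}\ord x_i$, and write $x_i=s^\mu u_i(s)$ for $i\in T_0$. Under the substitution $y=s^{d\mu}u$ we get
\[
s^{(a+(t_0-1)d)\mu-e}\,\Omega_{x(s)}\longrightarrow\frac{\kappa\,u^{-\alpha}\,\dd u}{\prod_{i\in T_0}(u-u_i(0)^d)},
\]
again with $\kappa\ne0$. The denominator has a nonzero root. If the exponent of $s$ were negative, Remark~\ref{rem:finite} would contradict Lemma~\ref{lem:exact}. So $\mu\geq e/(a+(t_0-1)d)$, and $\sum_{i\in T_0}x_i^j$ has order at least $j\mu$.
\end{proof}

\begin{Prop}\label{prop:count}
Let $c\geq1$ be prime to $d$, and let $W$ be a component of $\overline{U_m}$ on which $p_c$ does not vanish. Let $t\geq2$ bound the sizes of the blocks at all boundary points.
\begin{enumerate}[\rm(a)]
\item If $c(t-1)<a+md$, then $W$ contains a point of $U_{m+1}$ at which $p_c\ne0$.
\item If $c(t-1)<b$, then $E(W)<b\deg W$, except possibly when $k=2$, $d$ is even and $b<2n-1$.
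\end{enumerate}
\end{Prop}

\begin{proof}
(a) By Lemma~\ref{lem:order} and \eqref{eq:sizes}, at every boundary point we have
\[
\ord p_c>\frac c{a+md}\ord p_{a+md}.
\]
The other zeros of $p_{a+md}$ on $C_W$ lie in $\PP U_{m+1}$. They are simple, by Lemma~\ref{lem:smooth}(a) and the general choice of $\Lambda$. If $p_c$ vanished at all of them, the inequality would hold there too. Summing over the zeros of $p_{a+md}$, we would get more than $c\deg W$ zeros of $p_c$.

(b) At every boundary point we have $\ord p_c\geq ce/b$, and the inequality is strict unless $t_0=m$. Suppose that $E(W)\geq b\deg W$. Since $p_c$ has only $c\deg W$ zeros, all its zeros are boundary points, and at each boundary point $t_0=m$ and $\ord p_c=ce/b$. So $k=2$ and $d$ is even, and each block consists of two opposite coordinates. For every odd $j\leq b$, Lemma~\ref{lem:order} gives $\ord p_j\geq je/b$. Thus $p_j^c/p_c^j$ has no pole on $C_W$, and it is constant on $W$.

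If $b\geq2n-1$, it follows that the map $(p_1,p_3,\ldots,p_{2n-1})$ sends the surface $W$ into a curve. But its Jacobian determinant is a nonzero multiple of $\prod_{i<j}(x_i^2-x_j^2)$, which does not vanish on $W$ by Lemma~\ref{lem:smooth}(b). So $b<2n-1$.
\end{proof}

\subsection*{An application of the Hodge index theorem}

\begin{Prop}\label{prop:hodge}
Let $m\geq2$, and let $Y$ be a component of $\overline{U_{m-1}}$. At most one component $W\subseteq Y$ of $\overline{U_m}$ satisfies $E(W)<b\deg W$.
\end{Prop}

\begin{proof}
On $Y$ we write $w=\omega_ky^k+\cdots+\omega_0$. The coefficients $\omega_j$ are homogeneous, their common zero set is $Y\cap Z$, and $\omega_k=p_b$. Let $\pi\colon\widetilde Y\to\PP Y$ be the normalized blow-up of the ideal $(\omega_0,\ldots,\omega_k)$, and let $F$ be the Cartier divisor that this ideal defines on $\widetilde Y$. The divisor of $p_b$ is $F+\Delta$, where $\Delta$ is an effective Cartier divisor.

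\emph{Step 1. Outside $\pi^{-1}(\Sigma)$, the scheme $\Delta$ is normal and has no component in $F$.}
Outside $F$ this follows from Lemma~\ref{lem:smooth}(a). Near $F$ we may work on the affine cones. There the blow-up is the closure $\mathcal G\subseteq\C^n\times\PP^k$ of the graph of the map $x\mapsto[w_x]$ on $Y\setminus Z$. Let $(x,[\bar w])\in\mathcal G$ correspond to a point of $\Delta\cap F$ outside $\pi^{-1}(\Sigma)$. Then $\deg\bar w\leq k-1$, and $x$ has at least $k-1$ blocks. By Lemma~\ref{lem:limit}, $\deg\bar w=k-1$ and $\bar w(y_i)\ne0$ for all $i$. In particular, $\omega_{k-1}$ is a local equation of $F$, and $\omega_k/\omega_{k-1}$ is a local equation of $\Delta$.

Regard $x$ and $[w]$ as independent, put $v(y)=\omega_{k-1}y^k$, and consider the vector field
\begin{equation}\label{eq:field}
\dot x_i=x_i\frac{v(y_i)}{w(y_i)},\qquad
\dot w=(a-d)v-dyv'+d\sum_i\frac{yv(y)-y_iv(y_i)w(y)/w(y_i)}{y-y_i}.
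\end{equation}
Each summand is a polynomial in $y$ of degree at most $k$. Under scaling of $w$, the first formula has degree zero and the second has degree one. So \eqref{eq:field} defines a holomorphic vector field near $(x,[\bar w])$ in $\C^n\times\PP^k$.

This field is tangent to $\mathcal G$. It is enough to check this over a general point of $Y$. There \eqref{eq:w} gives
\[
\dot p_{a+jd}=(a+jd)\sum_i\frac{y_i^jv(y_i)}{P'(y_i)}=0\qquad(0\leq j\leq m-2),
\]
so $\dot x$ is tangent to $Y$. From $v/P=\sum_iv(y_i)/(P'(y_i)(y-y_i))$ we get
\[
\dot R=a\,\frac vP-d\Bigl(\frac{yv}P\Bigr)',\qquad
\frac{\dot P}P=-d\sum_i\frac{y_iv(y_i)}{w(y_i)(y-y_i)}.
\]
Hence the derivative of $w_x=P_xR_x$ along $\dot x$ is the polynomial $\dot w$ of \eqref{eq:field}, as required.

The coefficient of $y^k$ in \eqref{eq:field} is $\dot\omega_k=(a-d-dk+dn)\omega_{k-1}=b\,\omega_{k-1}$. So the derivative of $\omega_k/\omega_{k-1}$ at our point is $b\ne0$. The flow of the field therefore identifies $\mathcal G$ locally with the product of the slice $\mathcal G\cap\{\omega_k=0\}$ and a disc. The normalization of this product is the product of the normalized slice and the disc. Thus $\Delta$ is locally the normalized slice, and it is normal.

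The first formula in \eqref{eq:field} scales all coordinates of a block by a common factor. So the flow preserves every space $L(x)$, and hence the support of $F$. If a component of $\Delta$ lay in $F$, then $F$ would contain an open subset of $\widetilde Y$. This completes Step~1.

\emph{Step 2. A surface section.}
By Step~1, outside $\pi^{-1}(\Sigma)$ the divisor $\Delta$ is the disjoint union of the strict transforms of the components $W\subseteq Y$ of $\overline{U_m}$. By Bertini's theorems, $\pi^{-1}(\Lambda)$ is an irreducible normal projective surface, and $\Delta$ cuts out on it the disjoint union of the curves $C_W$. So each $C_W$ is a Cartier divisor on this surface. On $W$ we have $\omega_{k-1}=p_{a+md}$, and hence $F\cdot C_W=E(W)$. Therefore
\[
C_W^2=\Delta\cdot C_W=b\deg W-E(W).
\]
By the Hodge index theorem \cite[Chapter~V, Theorem~1.9]{H}, applied to a resolution of the surface, two disjoint curves cannot both have positive self-intersection.
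\end{proof}

\section{Prime ideals and minimal primes}

We now prove Theorem~\ref{thm:A}(b), Theorem~\ref{thm:C} and Corollary~\ref{cor:D}. The following lemma removes the assumption $g=1$. It is a geometric form of the argument with simple zeros in the proof of \cite[Theorem~B(a)]{K}.

\begin{lemma}\label{lem:kummer}
Let $U_m'$ be the set $U_m$ for the pair $(a',d')$. If $U_m'$ is irreducible and contains a point with $x_n=0$, then $U_m$ is irreducible.
\end{lemma}

\begin{proof}
The set $U_m$ is the inverse image of $U_m'$ under $(x_i)\mapsto(x_i^g)$. This map is the quotient by $\mu_g^n$, where $\mu_g$ is the group of $g$th roots of unity. Each component of $U_m$ has dimension $k$ and so maps onto $U_m'$. Hence $\mu_g^n$ permutes the components transitively. The last factor $\mu_g$ fixes a point of $U_m$ with $x_n=0$. Since $U_m$ is smooth, this factor preserves the unique component through that point. Since the group is abelian, the factor preserves every component. By symmetry, so does every factor.
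\end{proof}

\subsection*{Prime ideals}

\begin{proof}[Proof of Theorem~\ref{thm:A}{\rm(b)}]
Put $c=1$ if $a'\geq2$, and $c=2$ if $a'=1$. If $d'\geq3$, then $p_{gc}\notin I$: the only generator that can have degree at most $gc$ is $p_g$, in the case $a'=1$, and $p_g$ does not divide $p_{2g}$.

We saw in Section~\ref{sec:prelim} that $I$ is not prime if $\rho\geq k$. Let $\rho<k$, so that $I$ is a complete intersection. For types II and III we have $c\notin\Gamma$. By Theorem~\ref{thm:B}, $p_{gc}$ is then a nonzero zerodivisor of $S/I$, and $I$ is not prime. The ideals $(p_a,p_{4a})$ in four variables are covered by Theorem~\ref{thm:kumar}, for odd and for even $a$.

We exclude these cases and show that $I$ is prime. By Theorem~\ref{thm:A}(a), we may assume that $\rho=k-1$ and $n\leq2m$; then $\ell\geq3$. We have $V(I)=\overline{U_m}$. The complete intersection $S/I$ is generically reduced by Lemma~\ref{lem:smooth}(a), so it is reduced. By Lemma~\ref{lem:kummer}, it is enough to prove, for $g=1$, that $U_m$ is irreducible and contains a point with $x_n=0$.

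Since $n<k\ell$, every block of a point of $Z$ with $k-1$ blocks has fewer than $2\ell$ elements. By Theorem~\ref{thm:ll}(b), its size $t$ is a prime divisor of $d$. We claim that
\begin{equation}\label{eq:ct}
c(t-1)<b=a+(m-1)d.
\end{equation}
This is clear if $c=1$ or $m\geq3$. If $a=1$ and $m=2$, then $k+2=n\geq3(k-1)$, so $n=4$ and $t=3$. We have excluded $d=3$, so \eqref{eq:ct} holds in this case too.

By Theorem~\ref{thm:B}, $p_c$ vanishes on no component $W$ of $\overline{U_m}$. Since $d$ is odd, Proposition~\ref{prop:count}(b) gives $E(W)<b\deg W$ for all of them. They all lie in $V(I_{m-1})$, which is irreducible by Theorem~\ref{thm:A}(a), or by Theorem~\ref{thm:css} if $m=2$. By Proposition~\ref{prop:hodge}, $U_m$ is irreducible.

Now consider $I_{m-1}$ in $n-1$ variables. The value of $k$ is unchanged, and $\dim Z<k$. So this ideal is radical, with zero set $\overline{U_{m-1}}$. It does not contain $p_c$, for the reason given at the start. Hence $p_c$ does not vanish on some component. By \eqref{eq:ct}, we can apply Proposition~\ref{prop:count}(a) with $n-1$ and $m-1$ in place of $n$ and $m$. It gives a point of $U_m$ in $n-1$ variables, and we append the coordinate $x_n=0$.
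\end{proof}

\subsection*{Minimal primes}
One progression needs a separate argument, because of the exception in Proposition~\ref{prop:count}(b).

\begin{lemma}\label{lem:three}
For $(a,d)=(3,2)$ and $n\geq4$, the set $U_{n-2}$ has at most one component.
\end{lemma}

\begin{proof}
Put $f(z)=\prod_i(1-x_iz)$, so that $\log f=-\sum_jp_jz^j/j$. If $p_1=p_3=\cdots=p_{2n-3}=0$, then $f$ is even and $x\in Z$. Conversely, $p_1$ vanishes on $Z$. So $\PP U_{n-2}$ is isomorphic to the curve $C$ given by $p_1=1$ and $p_3=\cdots=p_{2n-3}=0$. Assume that $C$ is not empty.

The equations of $C$ say that $\exp(z)f(z)$ is even modulo $z^{2n-1}$. These conditions are affine linear in $e_1,\ldots,e_n$. So the quotient of $C$ by the symmetric group $\mathfrak S_n$ is an affine line, on which $\prod_i(X-x_i)=F_0(X)+\lambda F_1(X)$. No $x_i$ is constant on a component of $C$, because the Jacobian minor of $p_1,p_3,\ldots,p_{2n-3}$ in the other variables is nonzero at a general point. Therefore $F_0$ and $F_1$ are coprime, $F_0+\lambda F_1$ is irreducible, and its monodromy group is transitive.

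This group is generated by the local monodromies at the finite branch points. They are transpositions, since every point of $C$ has at least $n-1$ distinct coordinates by Lemma~\ref{lem:smooth}(a). A transitive group generated by transpositions is $\mathfrak S_n$. So $C$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
It is enough to show that $U_m$ is nonempty and irreducible. Its closure is then not linear, because no linear subspace of dimension between $2$ and $n-2$ is stable under $\mathfrak S_n$. For $d'=1$ we use Theorem~\ref{thm:A}. For $d'\geq2$ we use Lemma~\ref{lem:kummer}; so we assume that $g=1$, and we also find a point with $x_n=0$.

\emph{Step 1. The choice of $c$.}
If $a\geq2$, put $c=1$. If $a=1$, let $c$ be the least prime that does not divide $d$. Then $6c\leq5d$ for $3\leq d\leq12$, and $3c\leq d$ for $d>12$. The last inequality is clear for $c\leq5$; for $c\geq7$, the integer $d$ is divisible by six times the preceding prime, and Bertrand's postulate applies. Recall that $n\geq21$ if $a=1$ and $d\leq12$. In all cases we get
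\begin{align}
c(j+1)&<a+jd&&\text{for integers }j\geq\lfloor n/2\rfloor-1,\label{eq:first}\\
c(j+1)&<a+(j-1)d&&\text{for integers }j\geq n/2.\label{eq:second}
\end{align}
The integer $c$ is not in the progression. It is prime to $d$, so $p_c$ vanishes on $Z$.

\emph{Step 2. Existence.}
In $n-1$ variables, the set $U_j$ contains a point with $p_c\ne0$ for every $j\leq n-2$. For $j\leq\lfloor n/2\rfloor-1$ this follows from Theorem~\ref{thm:css}. We pass from $j$ to $j+1$ with Proposition~\ref{prop:count}(a), using \eqref{eq:sizes} and \eqref{eq:first}. So, in $n$ variables, $U_m$ contains a point with $x_n=0$.

\emph{Step 3. Uniqueness.}
We show by induction on $j\leq n-2$ that $\overline{U_j}$ has at most one component on which $p_c$ does not vanish. For $j<n/2$ this follows from Theorem~\ref{thm:css}. Let $j\geq n/2$. By induction, all such components lie in one component of $\overline{U_{j-1}}$. By \eqref{eq:sizes} and \eqref{eq:second}, Propositions~\ref{prop:count}(b) and~\ref{prop:hodge} prove the claim, unless $j=n-2$, $d$ is even and $a+(n-3)d<2n-1$. Under our hypotheses this means that $(a,d)=(3,2)$, and then Lemma~\ref{lem:three} applies.

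Finally, by Proposition~\ref{prop:special} and our hypotheses, $p_c$ vanishes on no component of $\overline{U_m}$. Hence $U_m$ is irreducible.
\end{proof}

\subsection*{Four variables, and a question}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Here $m=k=2$ and $d=b-a$. We have $\rho\leq2$, with equality if and only if $d'$ is even, that is, $\nu_2(a)=\nu_2(b)$. Types I, II and III are the pairs $(a,b)=(g,2g)$, $(2g,5g)$ and $(g,5g)$. So (a) follows from Theorem~\ref{thm:A}(b).

In Theorem~\ref{thm:B}(2), only $q=2$ is possible. The second alternative there cannot occur, since it requires $g/\gcd(g,c)$ to be both odd and even. So (2) means that $\nu_2(a)=\nu_2(b)=\nu_2(c)$. For all three types, $\Gamma$ is generated by $3$ and $4$, and the positive integers outside $\Gamma$ are $1,2,5$. This proves (b).
\end{proof}

Theorems~\ref{thm:A} and~\ref{thm:B} cover every progression with $m\leq n-2$, which is the range of \cite[Theorem~A]{K}. For $m=n-1$ the polynomial $w$ has no root, and our method does not apply; for $n=3$ the second question is then the subject of \cite[Conjecture~2.10]{CKW}.

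Theorem~\ref{thm:C} does not cover every progression. Its last hypothesis excludes $d=a$, where $I$ is prime, and $d=2a$, where $I$ is prime for $n\geq2m+1$ and $V(I)=Z$ otherwise. Apart from these, it excludes only finitely many quadruples $(a',d',m,n)$. Its second hypothesis excludes infinite families, and we do not know the answer to the following question.

\begin{question}
How many minimal primes does $I$ have when $a<d$ and $kd'-a'$ divides $n$?
\end{question}

\end{document}
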